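\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\om{\omega}
\def\eps{\varepsilon}
\def\de{\delta}
\def\ga{\gamma}
\def\Pp{\mathbb{P}_p}
\def\Ep{\mathbb{E}_p}
\def\Var{\mathrm{Var}_p}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A converse to the BK inequality and non-concentration of the number of disjoint occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the largest number of times that an increasing event occurs disjointly in a Bernoulli
configuration. By the BK inequality the tail probabilities of $X$ are submultiplicative, and by
standard inequalities $X$ is concentrated if the event has small witnesses. For connection events in
percolation, Gladkov conjectured much stronger regularity.

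We show that for general increasing events neither concentration nor this regularity holds. Every
distribution on $\{k-1,\ldots,2k-1\}$ is a limit of distributions of $X$, and this interval cannot be
enlarged. In particular, the BK inequality has no fractional version. On slightly shorter intervals
polynomially many variables suffice, so that with $n$ variables the variance of $X$ can exceed its mean
by a factor $n^c$. For the linear programming relaxation of $X$ we show that the standard variance bound
is sharp up to a logarithmic factor.

The proof rests on a general reduction to a problem about dividing a configuration among several
players. We solve that problem by combining random approximations of the majority function with random
committees.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Definitions, background and overview}

We first fix the notation and describe the known results. Let $E$ be a set of $n$ elements and let
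$p\in(0,1)$. A {\em configuration} is a subset $\om$ of $E$. Under $\Pp$ each element belongs to $\om$
with probability $p$, independently of the others. We write $[n]$ for $\{1,\ldots,n\}$.

An event $A$ is {\em increasing} if all supersets of members of $A$ are members of $A$. For an increasing
event $A$ with $\emptyset\notin A$, let
$$X_A(\om)=\max\{j \,:\, \om \text{ contains $j$ pairwise disjoint members of } A\}.$$
Thus $\{X_A\ge j\}$ is the $j$-fold disjoint occurrence $A\square\cdots\square A$. Equivalently, $X_A(\om)$
is the matching number of the subhypergraph induced on $\om$ by the minimal members of $A$. The largest
size of a minimal member is called the {\em rank} of $A$.

The inequality of van den Berg and Kesten \cite{BK85}, extended to all events by Reimer \cite{R00}, gives
the following.

\begin{thm}\label{bk} {\em [van den Berg and Kesten \cite{BK85}]}
For all $A$ as above and all $i,j\ge1$,
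\begin{equation}\label{bk-eq}
\Pp(X_A\ge i+j)\le \Pp(X_A\ge i)\,\Pp(X_A\ge j).
\end{equation}
\end{thm}

The equality cases of the BK inequality, and lower bounds for its gap, were recently obtained in
\cite{CT26} and \cite{Te26}. Here we ask what else can be said about the distribution of $X_A$ without
further knowledge of $A$. There are two natural candidates.

The first is {\em concentration}. Let $X^*_A(\om)$ be the largest total weight that can be put on the
members of $A$ contained in $\om$, using non-negative weights, if the members containing any one element may
have total weight at most $1$. This is the fractional matching number. The following bound is standard;
we recall its proof in Section \ref{sect-frac}.

\begin{prop}\label{es}
If $A$ has rank at most $r$, then
\begin{equation}\label{es-eq}
\Var(X_A)\le r\,\Ep X_A \quad\text{ and }\quad \Var(X^*_A)\le r\,\Ep X^*_A .
\end{equation}
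\end{prop}

Talagrand's inequality \cite{T95} gives corresponding tail bounds, with the same factor $r$. Upper tail
bounds that do not involve $r$ were proved by Erd\H{o}s and Tetali \cite{ET90} and Janson \cite{J90}, and in
a more general form by Baron and Kahn \cite{BaK19}. However, these are centered at the expected number of
{\em all} minimal members in $\om$, which can be far larger than $\Ep X_A$. So one may ask whether $X_A$ is
concentrated as soon as its mean is large, whatever the rank.

This question is connected with an old problem. Erd\H{o}s and Kleitman \cite{EK74} conjectured that a
maximal family $A$ without $s$ pairwise disjoint members omits at most a fraction $2^{-(s-1)}$ of all sets.
Buci\'c, Letzter, Sudakov and Tran \cite{BLST18} proved the bound $1/s$ (see \cite{GWX26} for a refinement)
and asked for a bound that is exponentially small in $s$. The omitted fraction equals
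$\mathbb{P}_{1/2}(X_A=s-1)$, while $\mathbb{E}_{1/2}X_A\le (s-1)/2$. Hence a Chernoff-type bound around the mean, free
of $r$, would give what they ask.

The second candidate is a {\em fractional BK inequality},
\begin{equation}\label{frac-eq}
\Pp(X_A\ge j)\le \Pp(X_A\ge k)^{j/k},\qquad j\ge k .
\end{equation}
By \eqref{bk-eq} this holds when $k$ divides $j$. For the event that two given vertices are connected in bond
percolation, Gladkov \cite{G24} conjectured that \eqref{frac-eq} always holds, and even that
$\Pp(X_A\ge j)$ is log-concave in $j$. Since the BK inequality itself uses no graph structure, one may ask
whether the same is true of \eqref{frac-eq}.

We answer both questions in the negative. The results are stated in Section \ref{sect-results}. In Section
\ref{sect-general} we introduce divisible configurations and prove a general result, Theorem \ref{gen},
which reduces our task to finding events in which nearly all configurations are divisible. The two
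ingredients of such events are prepared in Section \ref{sect-ingr} and combined in Section
\ref{sect-main}. Section \ref{sect-frac} deals with $X^*_A$.

\subsection{New results}\label{sect-results}

\subsubsection{Distributions of the number of disjoint occurrences}

Inequality \eqref{bk-eq} puts no constraint on a random variable with values in $\{k-1,\ldots,2k-1\}$.
Our main result says that on this range there is no other constraint either.

\begin{thm}\label{main}
Let $p,\eps\in(0,1)$, let $1\le k\le b\le 2k-1$, and let $\pi$ be a probability distribution on
$\{k-1,\ldots,b\}$.

\smallskip\noindent
(i) There are a finite set $E$ and an increasing event $A$, with $\emptyset\notin A$, such that the
distribution of $X_A$ under $\Pp$ is within total variation distance $\eps$ of $\pi$, and
$X_A(\om)\le 3k/p$ for all $\om$.

\smallskip\noindent
(ii) If $b\le(2-\ga)k$ with $\ga\in(0,1)$, then we can moreover take $|E|\le (2k/\eps)^C$, where $C$ depends
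only on $p$ and $\ga$.
\end{thm}

Together with Theorem \ref{bk} this gives an exact dichotomy.

\begin{cor}\label{cor-dich}
Let $p\in(0,1)$ and let $T$ be a finite non-empty set of non-negative integers. Every distribution on $T$ is a limit of
distributions of variables $X_A$ under $\Pp$ if and only if $\max T\le 2\min T+1$.
\end{cor}

\begin{proof}
Put $k=\min T+1$. If $\max T\le 2k-1$, apply Theorem \ref{main}. Otherwise consider the distribution with mass
$1/2$ at each of $\min T$ and $\max T$. If it were such a limit, \eqref{bk-eq} with $i=j=k$ would give
$1/2\le1/4$.
\end{proof}

\subsubsection{Fractional BK inequalities}

\begin{cor}\label{cor-frac}
Let $p\in(0,1)$ and $k<j<2k$. The pairs
$$\big(\Pp(X_A\ge k),\,\Pp(X_A\ge j)\big)$$
are dense in the triangle $\{(x,y): 0\le y\le x\le1\}$. In particular, \eqref{frac-eq} is false, and it
remains false if $j/k$ is replaced by any number larger than $1$.
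\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $b=j$ and with masses $1-x$, $x-y$ and $y$ at $k-1$, $k$ and $j$.
\end{proof}

\noindent
{\bf Remark:} {\em By Theorem \ref{main} with $k=2$, the three probabilities $\Pp(X_A\ge j)$, $j=1,2,3$, can be
arbitrarily close to $1,\frac12,\frac12$. So log-concavity fails too, and a proof of Gladkov's conjectures has
to use properties of connection events that general increasing events lack.}

\subsubsection{Failure of concentration}

The next result shows that the factor $r$ in the first inequality of \eqref{es-eq} cannot be replaced by a
constant, by $r^{o(1)}$, or even by $n^{o(1)}$.

\begin{cor}\label{cor-var}
For each $p\in(0,1)$ there is a $c>0$ such that, for all large $n$, some increasing event $A$ on $n$ elements
satisfies
$$\Ep X_A\ge n^c,\qquad \Var(X_A)\ge c\,(\Ep X_A)^2,\qquad \Var(X_A)\ge n^c\,\Ep X_A .$$
\end{cor}

\begin{proof}
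Apply Theorem \ref{main} with $\ga=1/2$, $b=\lfloor 3k/2\rfloor$, $\eps=1/4$ and $\pi$ uniform on the two points $k-1$ and $b$.
Take $k$ maximal with $(8k)^C\le n$, and add irrelevant elements until there are $n$. The variable $X_A$ takes
each of the values $k-1$ and $b$ with probability at least $1/4$. Hence
$\Var(X_A)\ge (b-k+1)^2/16\ge k^2/64$, while $k/4\le \Ep X_A\le 3k/p$. Since $k$ is of order $n^{1/C}$, the
three inequalities follow.
\end{proof}

For the fractional matching number even the restriction in Corollary \ref{cor-dich} disappears, and we can
determine the correct power of $r$.

\begin{thm}\label{thm-lp}
For $p\in(0,1)$ and $\eps\in(0,1/4)$ there is a $C$ with the following property. For all large $n$ there is an
increasing event $A$ on $n$ elements, of rank at most $r=C\sqrt n\log n$, such that, with $K=\sqrt n/\log n$,
$$\Pp(X_A^*=0)\ge \tfrac12-\eps,\qquad \Pp(X^*_A\ge K/C)\ge\tfrac12-\eps,$$
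and $X^*_A\le CK$ everywhere. In particular, $\Var(X^*_A)\ge c\,(r/\log^2 r)\,\Ep X^*_A$ for some
$c=c(p,\eps)>0$.
\end{thm}

\noindent
{\bf Remark:} {\em Our results concern general increasing events. They do not decide Gladkov's conjectures for
connection events, nor the Erd\H{o}s--Kleitman conjecture. The exponent $c$ in Corollary \ref{cor-var} is small, and
we do not know the best power of $r$ in the first inequality of \eqref{es-eq}.}

\section{General framework}\label{sect-general}

\subsection{Divisible configurations}

Throughout this section $U$ is a finite set and $1\le k\le b$ are fixed. We call the elements of $[b]$
{\em players}.

\begin{defn}\label{def-div}
Let $G$ be an increasing event on $U$. A set $S\subset U$ is {\em divisible for $G$} if there are pairwise
disjoint, possibly empty, sets $W_1,\ldots,W_b\subset S$ such that the union of any $k$ of them belongs to $G$.
\end{defn}

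A set that is divisible for $G$ belongs to $G$. Given increasing events $G_k,\ldots,G_b$ on $U$, define
\begin{align*}
X^+(S)&=\max\{j \,:\, S\in G_j\},\\
X^-(S)&=\max\{j \,:\, S \text{ is divisible for } G_j\},
\end{align*}
where the maximum of the empty set is taken to be $k-1$. So $X^-\le X^+$.

\subsection{From divisibility to disjoint occurrence}

We will twice use Hoeffding's inequality \cite{H63}: if $Z$ is binomial with parameters $s$ and $q$, and $u>0$, then each
of the events $\{Z\ge (q+u)s\}$ and $\{Z\le (q-u)s\}$ has probability at most $e^{-2u^2s}$.

\begin{thm}\label{gen}
Let $G_k,\ldots,G_b$ be increasing events on $U$, let $p,\de\in(0,1)$, and put
$$\ell=b(|U|+1),\qquad s=\Big\lceil \frac{9}{2p^2}\log\frac{2\ell b^2}{\de}\Big\rceil .$$
There are a set $E\supset U$ with $|E|=|U|+\ell b^2s$ and an increasing event $A$ on $E$, with
$\emptyset\notin A$, such that $X_A\le 3b/(2p)$ everywhere and
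\begin{equation}\label{gen-eq}
\Pp\big(X^-(\om\cap U)\le X_A(\om)\le X^+(\om\cap U)\big)\ge1-\de .
\end{equation}
\end{thm}

\begin{proof}
The event $A$ will be generated by the shares $W_i$ of single players. Each share carries a label which
prevents it from being combined with shares from another division.

A {\em plan} is a sequence $z=(W_1,\ldots,W_j)$ of pairwise disjoint subsets of $U$, with $k-1\le j\le b$,
such that, if $j\ge k$, the union of any $k$ of them belongs to $G_j$. We encode a plan by a string
$(z_1,\ldots,z_\ell)$ of bits. For each $i\in[b]$, one bit says whether $i\le j$, and $|U|$ bits describe
$W_i$ (they are $0$ if $i>j$). Different plans have different strings.

The elements of $[\ell]\times[b]\times[b]$ are called {\em cells}. They form $\ell$ square grids. For a plan
$z$ of length $j$ and $i\le j$, the {\em label} $L(z,i)$ consists of row $i$ of each grid $h$ with $z_h=0$
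and column $i$ of each grid $h$ with $z_h=1$. In one grid, distinct rows are disjoint, distinct columns are
disjoint, and every row meets every column. Therefore
\begin{equation}\label{label-eq}
L(z,i)\cap L(z',i')=\emptyset \quad\text{ if and only if }\quad z=z' \text{ and } i\ne i'.
\end{equation}

For each cell $c$ take a block $B_c$ of $s$ new elements, and let $E$ be the disjoint union of $U$ and the
blocks. Let $A$ be the set of all $\om\subset E$ for which there are a plan $z=(W_1,\ldots,W_j)$ and an
$i\le j$ such that
\begin{equation}\label{A-def}
W_i\subset\om \quad\text{ and }\quad |\om\cap B_c|\ge \tfrac23ps \ \text{ for all } c\in L(z,i).
\end{equation}
This event is increasing. The blocks of the first grid have $b^2s$ elements together, and each member of $A$
contains at least $\frac23psb$ of them. Hence $\emptyset\notin A$ and $X_A\le3b/(2p)$.

Call $\om$ {\em regular} if $\frac23ps<|\om\cap B_c|<\frac43ps$ for all cells $c$. By Hoeffding's
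inequality, $\om$ fails to be regular with probability at most $2\ell b^2e^{-2p^2s/9}\le\de$. So it suffices to
prove the two inequalities inside \eqref{gen-eq} for regular $\om$. Write $S=\om\cap U$.

\smallskip\noindent
{\em Lower bound.} Let $j=X^-(S)$. There is a plan $z=(W_1,\ldots,W_j)$ with all $W_i\subset S$. Indeed, if
$j=k-1$ we take empty sets, and otherwise we take the first $j$ sets given by Definition \ref{def-div} for $G_j$. The sets
$$W_i\cup\bigcup_{c\in L(z,i)}(\om\cap B_c),\qquad i=1,\ldots,j,$$
are contained in $\om$. They belong to $A$ by regularity, and they are pairwise disjoint by
\eqref{label-eq}. Hence $X_A(\om)\ge j$.

\smallskip\noindent
{\em Upper bound.} Let $x=X_A(\om)$. We may assume that $x\ge k$. Take $x$ pairwise disjoint members of $A$ inside $\om$, and
for each of them a pair $(z,i)$ as in \eqref{A-def}. By regularity, two disjoint subsets of $\om$ cannot both
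have at least $\frac23ps$ elements in the same block. So the $x$ labels are pairwise disjoint. By
\eqref{label-eq}, all $x$ pairs have the same plan $z=(W_1,\ldots,W_j)$, and their indices $i$ are distinct. It follows
that $j\ge x\ge k$ and that $W_i\subset S$ for at least $k$ indices $i$. By the definition of a plan, $S\in G_j$.
Hence $X^+(S)\ge j\ge x$.
\end{proof}

\section{Sparse witnesses and committees}\label{sect-ingr}

From now on we use the standard bound (see for instance \cite{BCV16}, which has a better constant)
\begin{equation}\label{atom}
\max_i \mathbb{P}(Z=i)\le \big(mq(1-q)\big)^{-1/2}
\end{equation}
for a binomial variable $Z$ with parameters $m$ and $q$. We write $c_p=(p(1-p))^{-1/2}$.

\subsection{An event with many sparse witnesses}\label{sect-sparse}

Increasing events generated by random sets of size about $\sqrt m$ were considered by Talagrand
\cite{T96}, and O'Donnell and Wimmer \cite{OW07} showed that they approximate the majority function on $m$
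variables. We use their construction. The additional property that we need is that the witnesses inside a
typical configuration are spread out.

Let $m\ge2$ and $\rho\in(0,1)$. For $S\subset[m]$ put $y(S)=m-|S|$. Let $t$ be the least integer with
$\Pp(y\le t)\ge1/2$. By \eqref{atom}, for $h>0$,
\begin{equation}\label{median}
\tfrac12\le\Pp(y\le t)\le\tfrac12+\frac{c_p}{\sqrt m},\qquad \Pp(|y-t|<h)\le\frac{(2h+1)c_p}{\sqrt m}.
\end{equation}
Let $V_1,V_2,\ldots$ be independent random subsets of $[m]$, each containing every element independently with
probability $\rho$. We write $\mathbb{Q}$ for their joint distribution, and put
$T=\lfloor(1-\rho)^{-t}\rfloor$. For a fixed $S\subset[m]$, let $\tau_1<\tau_2<\cdots$ be the indices $i$ with
$V_i\subset S$.

\begin{lem}\label{lem-random}
Let $S\subset[m]$, $h>0$ and $N\ge1$.

\smallskip\noindent
(a) If $y(S)\ge t+h$, then $\mathbb{Q}(\tau_1\le T)\le e^{-\rho h}$. \\
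(b) If $y(S)\le t-h$, then $\mathbb{Q}(\tau_N>T)\le Ne^{-\rho h}$. \\
(c) The sets $V_{\tau_1},V_{\tau_2},\ldots$ are independent, and each contains every element of $S$ independently
with probability $\rho$.
\end{lem}

\begin{proof}
Write $y=y(S)$. The events $\{V_i\subset S\}$ are independent and have probability $(1-\rho)^y$. So
$\mathbb{Q}(\tau_1\le T)\le(1-\rho)^{y-t}$, which gives (a). The integer $\tau_N$ has mean
$N(1-\rho)^{-y}$, and it exceeds $T$ only if it exceeds $(1-\rho)^{-t}$. Markov's inequality gives
$\mathbb{Q}(\tau_N>T)\le N(1-\rho)^{t-y}$, and (b) follows. Part (c) holds because the indices $\tau_a$ depend only on the sets
$V_i\setminus S$, which are independent of the sets $V_i\cap S$.
\end{proof}

For an increasing event $G$ on $[m]$, let $G^{(N)}$ be the set of all $S$ that contain a sequence of $N$ members
of $G$ such that no element lies in three terms of the sequence. Clearly $G^{(N)}\subset G$.

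\begin{lem}\label{lem-gate}
Let $N\ge1$, $\eta\in(0,1/6]$ and $m=\lceil((6c_p+4N^3)/\eta)^{20}\rceil$. There is an increasing event $G$ on
$[m]$ with
$$\tfrac13\le\Pp(G)\le\tfrac23 \quad\text{ and }\quad \Pp(G\setminus G^{(N)})\le\eta .$$
\end{lem}

\begin{proof}
Take $\rho=m^{-2/5}$ and $h=m^{9/20}$, so that $e^{-\rho h}\le m^{-1/20}$. Let $G$ consist of all sets that
contain one of $V_1,\ldots,V_T$. Call $S$ {\em bad} if $y(S)\le t$ and $S\notin G^{(N)}$, or if $y(S)>t$ and
$S\in G$.

If $y(S)\ge t+h$, then $S$ is bad with $\mathbb{Q}$-probability at most $m^{-1/20}$, by Lemma
\ref{lem-random}(a). If $y(S)\le t-h$, then $S$ can be bad only if $\tau_N>T$ or some element lies in three of
$V_{\tau_1},\ldots,V_{\tau_N}$. By (b) and (c), this has $\mathbb{Q}$-probability at most
$$Nm^{-1/20}+N^3m\rho^3\le 2N^3m^{-1/20}.$$
By \eqref{median}, the remaining sets $S$ have total $\Pp$-measure at most $3c_pm^{-1/20}$. So the expected
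measure of the bad sets is at most $(3c_p+2N^3)m^{-1/20}\le\eta/2$. Fix $V_1,\ldots,V_T$ for which this measure is at
most $\eta/2$.

Every set in $G\setminus G^{(N)}$ is bad, which proves the second assertion. Every set in the symmetric difference
of $G$ and $\{y\le t\}$ is bad as well. With \eqref{median} this gives
$|\Pp(G)-\frac12|\le\eta/2+c_p/\sqrt m\le\eta\le\frac16$.
\end{proof}

\subsection{Committees}

A {\em committee} of size $d$ is a map $\sigma:[d]\to[b]$, which assigns a player to each of $d$ seats. A set
$I\subset[b]$ {\em wins} $\sigma$ if $|\sigma^{-1}(I)|>d/2$, and {\em loses} it otherwise.

\begin{lem}\label{lem-share}
Let $\sigma$ be a committee of size $d$, let $G$ be increasing and let $S\in G^{(2^d)}$. There are pairwise disjoint sets
$W_1,\ldots,W_b\subset S$ such that $\bigcup_{i\in I}W_i\in G$ whenever $I$ wins $\sigma$.
\end{lem}

\begin{proof}
Let $\mathcal{J}$ be the family of subsets of $[d]$ with more than $d/2$ elements. Since $|\mathcal{J}|\le2^d$, there are
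members $R_J\subset S$ of $G$, for $J\in\mathcal{J}$, such that no element lies in $R_J$ for three different $J$.
Let $e\in\bigcup_J R_J$. There are one or two sets $J$ with $e\in R_J$, and any two members of
$\mathcal{J}$ intersect. So we can choose a seat $a(e)$ that belongs to every $J$ with $e\in R_J$. Put $e$ in
$W_{\sigma(a(e))}$.

Suppose that $I$ wins $\sigma$, and let $J=\sigma^{-1}(I)\in\mathcal{J}$. Each $e\in R_J$ has $a(e)\in J$, and hence
$\sigma(a(e))\in I$. So $R_J\subset\bigcup_{i\in I}W_i$.
\end{proof}

Lemma \ref{lem-share} needs $2^d$ witnesses, so for a construction of polynomial size the committees must have
logarithmic size. We choose them at random. This device is familiar from Bracha's work on Byzantine agreement
\cite{B87}, and is close to Valiant's construction of formulae for majority \cite{V84}.

\begin{lem}\label{lem-comm}
Let $M\ge1$ and $k\le b\le2k-1$. There are committees $\sigma_1,\ldots,\sigma_M$ of a common size $d$ such that each
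$I\subset[b]$ with $|I|=k$ loses fewer than $b$ of them. If $b\le(2-\ga)k$ with $\ga\in(0,1)$, we can take
$d=\lceil8\ga^{-2}\log(3M)\rceil$.
\end{lem}

\begin{proof}
For the first assertion take $d=b$ and let each committee be the identity map. Since $k>b/2$, no committee is lost.

For the second, fill all seats independently and uniformly. We have $k/b\ge\frac12+\frac\ga4$. So by Hoeffding's
inequality a given $I$ loses a given committee with probability at most $e^{-\ga^2d/8}\le1/(3M)$. Hence it loses
at least $b$ committees with probability at most $M^b(3M)^{-b}=3^{-b}$. There are at most $2^b$ sets $I$, so
with positive probability this happens for none of them.
\end{proof}

\section{Proof of Theorem \ref{main} from Theorem \ref{gen}}\label{sect-main}

\begin{proof}
Put
$$M=\lceil(12b^2/\eps)^2\rceil,\qquad \eta=\frac{\eps}{4M},\qquad \de=\frac\eps4 .$$
Take $d$ and $\sigma_1,\ldots,\sigma_M$ from Lemma \ref{lem-comm}, and then $m$ and $G$ from Lemma
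\ref{lem-gate} with $N=2^d$. Let $U$ be the disjoint union of $M$ copies of $[m]$. For $S\subset U$, let $S_a$ be the
part of $S$ in copy $a$, and let
$$Y(S)=|\{a\in[M] \,:\, S_a\in G\}| .$$
This is an increasing function of $S$. Under $\Pp$ it is binomial with parameters $M$ and
$\Pp(G)\in[\frac13,\frac23]$. So, by \eqref{atom},
\begin{equation}\label{Y-atom}
\Pp(Y=i)\le3/\sqrt M\quad\text{ for all } i .
\end{equation}
For $k\le j\le b$, let $t_j$ be the least non-negative integer with $\Pp(Y\ge t_j)\le\pi(\{j,\ldots,b\})$, and let
$G_j=\{Y\ge t_j\}$. These events define $X^+$ and $X^-$ as in Section \ref{sect-general}.

We first determine the distribution of $X^+$. Since $t_k\le\cdots\le t_b$, we have $\{X^+\ge j\}=G_j$. By
\eqref{Y-atom} and the minimality of $t_j$,
$$\big|\Pp(X^+\ge j)-\pi(\{j,\ldots,b\})\big|\le3/\sqrt M,\qquad k\le j\le b .$$
The total variation distance between two distributions on $\{k-1,\ldots,b\}$ is at most the sum of the absolute differences of
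their tails. So the distribution of $X^+$ is within $3b/\sqrt M\le\eps/4$ of $\pi$.

Next we compare $X^-$ with $X^+$.

\smallskip\noindent
{\bf Claim:} {\em If no $S_a$ belongs to $G\setminus G^{(N)}$, and $Y(S)\ge t_j+b$, then $S$ is divisible for $G_j$.}

\smallskip\noindent
To prove this, apply Lemma \ref{lem-share} to $S_a$ and $\sigma_a$, for each $a$ with $S_a\in G$. Let $W_i$ be the
union, over these $a$, of the sets given to player $i$. The $W_i$ are pairwise disjoint subsets of $S$. Let $|I|=k$ and
$W=\bigcup_{i\in I}W_i$. The part of $W$ in copy $a$ belongs to $G$ whenever $S_a\in G$ and $I$ wins $\sigma_a$. Since $I$
loses fewer than $b$ committees, $Y(W)>Y(S)-b\ge t_j$. So $W\in G_j$, which proves the claim.

By the claim, $X^-(S)=X^+(S)$ unless some $S_a$ lies in $G\setminus G^{(N)}$, or $t_j\le Y(S)<t_j+b$ for some $j$.
Using Lemma \ref{lem-gate} and \eqref{Y-atom} we get
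$$\Pp(X^-\ne X^+)\le M\eta+\frac{3b^2}{\sqrt M}\le\frac\eps2 .$$

Now let $E$ and $A$ be given by Theorem \ref{gen}. Then $X_A(\om)=X^+(\om\cap U)$ with probability at least
$1-\de-\eps/2=1-3\eps/4$. Hence the distribution of $X_A$ is within $\eps$ of $\pi$. Moreover
$X_A\le3b/(2p)\le3k/p$. This proves (i).

For (ii) we use the second value of $d$ in Lemma \ref{lem-comm}, so that $N\le2(3M)^{8/\ga^2}$. Since $b\le 2k$, each of
$M$, $1/\eta$, $N$, $m$, $|U|=Mm$, $\ell$ and $s$ is then bounded by a power of $2k/\eps$ whose exponent depends only on $p$ and
$\ga$. The same therefore holds for $|E|=|U|+\ell b^2s$.
\end{proof}

\section{Fractional matchings, and proofs of Proposition \ref{es} and Theorem \ref{thm-lp}}\label{sect-frac}

\subsection{Proof of Proposition \ref{es}}

\begin{proof}
Let $f$ be $X_A$ or $X^*_A$. The Efron--Stein inequality, in the form of \cite[Theorem 3.1]{BLM13}, gives
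$$\Var(f)\le\Ep\sum_{e\in E}\big(f(\om)-f(\om\setminus\{e\})\big)^2 .$$
Take an optimal matching, or fractional matching, in $\om$ that uses only minimal members of $A$. Let $w_e\in[0,1]$ be the total
weight of its members that contain $e$. Dropping these members shows that $0\le f(\om)-f(\om\setminus\{e\})\le w_e$.
Finally, $\sum_ew_e^2\le\sum_ew_e\le rf(\om)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-lp}}

\begin{proof}
We use the notation of Section \ref{sect-sparse}, with
$$m=N=n,\qquad h=\frac{\eps\sqrt n}{12c_p},\qquad \rho=\frac{2\log n}{h}.$$
Thus $1/\rho$ is a constant multiple of $K$, and $e^{-\rho h}=n^{-2}$. Let $A$ be the increasing event generated by
those $V_i$, $i\le T$, which satisfy
\begin{equation}\label{size-eq}
\rho pn/4\le|V_i|\le2\rho n .
\end{equation}
The rank of $A$ is at most $2\rho n$. Each member has at least $\rho pn/4$ elements, so $X^*_A\le4/(\rho p)$.

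Call $S$ bad if $y(S)>t$ and $X^*_A(S)>0$, or if $y(S)\le t$ and $X^*_A(S)<1/(2\rho)$. If $y(S)\ge t+h$,
then $S$ is bad with $\mathbb{Q}$-probability at most $n^{-2}$, by Lemma \ref{lem-random}(a).

Suppose now that $y(S)\le t-h$. Since $t/n\to1-p$, we have $|S|\ge pn/2$ for large $n$. By Lemma
\ref{lem-random}(b), $\mathbb{Q}(\tau_n>T)\le1/n$. By (c), each of the sets $V_{\tau_1},\ldots,V_{\tau_n}$ has a binomial size, with
mean between $\rho pn/2$ and $\rho n$. Also, each element of $S$ lies in a binomial number of these sets, with mean $\rho n$. Since $\rho n$ is
of order $\sqrt n\log n$, the Chernoff bounds show that, with $\mathbb{Q}$-probability $1-o(1)$ uniformly in $S$, all
$n$ sets satisfy \eqref{size-eq} and no element lies in more than $2\rho n$ of them. If this happens and $\tau_n\le T$, we can give each of
the $n$ sets weight $1/(2\rho n)$, so that $X^*_A(S)\ge1/(2\rho)$ and $S$ is not bad.

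By \eqref{median}, the sets with $|y(S)-t|<h$ have measure at most $\eps/4$ for large $n$. So the expected measure of the
bad sets is at most $\eps/4+o(1)$, and we can fix the $V_i$ such that this measure is at most $\eps/2$. For large $n$, each of the
events $\{y\le t\}$ and $\{y>t\}$ has probability at least $(1-\eps)/2$. This gives the two probability bounds in the theorem.

These bounds imply that $\Var(X^*_A)\ge K^2/(16C^2)$. Since $\Ep X_A^*\le CK$, and $K$ is of order $r/\log^2r$, the last
assertion follows.
\end{proof}

\end{document}
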